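\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\tr}{tr}

\title{Graph Sensitivity of Cartesian Products at Large Excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_t(G)$ be the least possible maximum degree of a subgraph of $G$ induced by $\alpha(G)+t$ vertices, and put $D=\lceil\sqrt k\rceil$. Hong, Wu and Xia proved that $f_t(G)=D$ for every Cartesian product $G$ of $k$ trees with perfect matchings when $t\le2^{D-\lceil\log_2D\rceil-1}$, and asked for a sharper threshold. We show that the true threshold is $2^{k-D\log_2D+O(D\log\log D)}$. We also find the growth of $f_t$ beyond it. For the hypercube and every $t=o(2^k)$,
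$$
 f_t(Q_k)=(1+o(1))\max\Bigl\{\sqrt k,\ \frac{k\log L}{L}\Bigr\},
 \qquad L=\log(2^k/t).
$$
With the average degree in place of $k$ and the order in place of $2^k$, the same formula holds for every product of $k$ bipartite graphs of bounded degree without isolated vertices, provided that $L=o(k)$. No matching or bridge is required.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $\log$ is the natural logarithm. We use $\alpha(G)$ for the independence number, $\Delta(G)$ for the maximum degree, $G[U]$ for an induced subgraph, and $\square$ for the Cartesian product. For an integer $1\le t\le|V(G)|-\alpha(G)$, the \emph{$t$-sensitivity} of $G$ is
$$
 f_t(G)=\min\{\Delta(G[U]):U\subseteq V(G),\ |U|=\alpha(G)+t\}.
$$
It is nondecreasing in the \emph{excess} $t$. Huang~\cite{Huang} proved that any set of more than half of the vertices of the hypercube $Q_k$ induces maximum degree at least $\sqrt k$. A construction of Chung, F\"uredi, Graham and Seymour~\cite{CFGS} then gives $f_1(Q_k)=\lceil\sqrt k\rceil$. The problem for larger $t$ is also due to Huang; see Zeng and Hou~\cite[Question~5.1]{ZH}. Equivalent parameters were studied by Garc\'ia-Marco and Knauer~\cite{GK} for Cayley graphs and by Popova~\cite{Popova} for products of complete graphs.

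Throughout, $D=\lceil\sqrt k\rceil$. Hong, Wu and Xia~\cite{HWX} showed that $f_1=D$ for products of $k$ connected bipartite graphs each having a \emph{matched bridge}, that is, a bridge lying in a perfect matching. For products of $k$ trees with perfect matchings they obtained $f_t=D$ for $t\le2^{D-\lceil\log_2D\rceil-1}$, and they asked for a sharper threshold \cite[Theorem~1.4(i) and Problem~2]{HWX}. Our first result extends this range from $2^{O(\sqrt k)}$ to $2^{k-o(k)}$ and determines the first two terms of the best possible exponent. Put
\begin{equation}\label{eq:tk}
 t_k=2^{(D-\lceil\log_2D\rceil-1)\lfloor k/D\rfloor}
 =2^{k-D\log_2D+O(D)}.
\end{equation}

\begin{theorem}\label{thm:range}
Let $T_1,\ldots,T_k$ be trees with perfect matchings.
\begin{enumerate}
\item[$(i)$] If $1\le t\le t_k$, then $f_t(T_1\square\cdots\square T_k)=\lceil\sqrt k\rceil$.
\item[$(ii)$] If $f_t(Q_k)=\lceil\sqrt k\rceil$, then $t\le2^{k-D\log_2D+O(D\log\log D)}$ as $k\to\infty$.
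\end{enumerate}
\end{theorem}

Part $(i)$ holds for all factors with matched bridges; see Theorem~\ref{thm:cuts}. Beyond this range $f_t$ starts to grow. For the hypercube we determine it asymptotically for every $t=o(2^k)$.

\begin{theorem}\label{thm:cube}
Let $t\ge1$ and $L=\log(2^k/t)$. As $L\to\infty$,
$$
 f_t(Q_k)=(1+o(1))\max\Bigl\{\sqrt k,\ \frac{k\log L}{L}\Bigr\}.
$$
\end{theorem}

For comparison, counting edges as in \cite{Popova} gives a lower bound of order $ke^{-L}$.

At large excess, matchings and bridges play no role. Call $G=B_1\square\cdots\square B_k$ an \emph{$a$-bounded product} if every $B_i$ is bipartite and has all its degrees between $1$ and $a$. We always write $N$ for the order of such a product and $K$ for its average degree. Thus $K$ is the sum of the average degrees of the factors, and $k\le K\le ak$.

\begin{theorem}\label{thm:general}
Fix an integer $a\ge1$. Let $G$ be an $a$-bounded product of $k$ factors, let $t\ge1$, and put $L=\log(N/t)$. If $L\to\infty$ and $L/k\to0$, then, uniformly in the factors,
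$$
 f_t(G)=(1+o(1))\max\Bigl\{\sqrt K,\ \frac{K\log L}{L}\Bigr\}.
$$
\end{theorem}

The condition $L/k\to0$ cannot simply be omitted: for a power of the four-vertex path, $K=3k/2$ while $f_1=\lceil\sqrt k\rceil$. The main step towards Theorem~\ref{thm:general} is the following density form of Huang's theorem.

\begin{theorem}\label{thm:density}
For every integer $a\ge1$ and every $\varepsilon>0$ there is $r_0$ with the following property. If $G$ is an $a$-bounded product, $r_0\le r\le\sqrt K$, and $\Delta(G[U])\le K/r$, then
$$
 |U|\le\Bigl(\frac12+r^{-(1-\varepsilon)r}\Bigr)N.
$$
\end{theorem}

The closest earlier result that we know is due to Gopalan, Servedio, Tal and Wigderson~\cite{GSTW}. They proved that a Boolean function of sensitivity $s$ can be approximated with mean square error $\varepsilon$ by a polynomial of degree $O(s\log(1/\varepsilon))$. Through the correspondence of Gotsman and Linial~\cite{GL}, this gives $|U|\le(1/2+e^{-\Omega(r)})2^k$ when \emph{both} $U\subseteq V(Q_k)$ and its complement induce maximum degree at most $k/r$. Theorem~\ref{thm:density} assumes nothing about the complement, gains a factor $\log r$ in the exponent, and has the optimal leading constant.

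Our constructions combine known ideas: the block construction of \cite{CFGS}, the separated sets and the lift of \cite{HWX}, and Hamming codes, which were already used in \cite{GSTW} to build functions of low sensitivity with heavy Fourier tails. The main new work is the converse. A set of excess $t$ forces about $t$ large eigenvalues in a principal submatrix of Huang's signed matrix. We bound the number of these eigenvalues by splitting a high power of the submatrix according to how far its walks travel.

Section~\ref{sec:signed} contains three estimates for signed adjacency matrices. In Section~\ref{sec:count} we use them to count large eigenvalues, which proves Theorems~\ref{thm:range}$(ii)$ and~\ref{thm:density}. Theorem~\ref{thm:range}$(i)$ is proved in Section~\ref{sec:cuts}, and Theorems~\ref{thm:cube} and~\ref{thm:general} in Section~\ref{sec:asymptotic}. Section~\ref{sec:remarks} gives a consequence for Boolean functions and lists what remains open.

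\section{Signed adjacency matrices of Cartesian products}\label{sec:signed}

We write $M[W]$ for a principal submatrix, $e_x$ for a standard basis vector, and $\|\cdot\|$ for the Euclidean norm and the corresponding operator norm.

Let $G=B_1\square\cdots\square B_k$ be an $a$-bounded product. Let $M_i$ be the adjacency matrix of $B_i$, and let $R_i$ be the diagonal matrix with entries $1$ and $-1$ on the two classes of a bipartition of $B_i$. Following \cite{Huang,HLL,ZH}, put
$$
 A_i=R_1\otimes\cdots\otimes R_{i-1}\otimes M_i\otimes I\otimes\cdots\otimes I,
 \qquad A_S=\sum_{i\in S}A_i,\qquad A=A_{[k]},
$$
where $S\subseteq[k]=\{1,\ldots,k\}$. Then $A$ is a signed adjacency matrix of $G$, so $\|A[U]\|\le\Delta(G[U])$. Since $R_iM_i=-M_iR_i$, the $A_i$ anticommute pairwise. Hence
\begin{equation}\label{eq:norm}
 A_S^2=\sum_{i\in S}A_i^2,\qquad \|A_S\|\le a\sqrt{|S|}.
\end{equation}
A \emph{$j$-cube} of $G$ is a product $Q$ of edges in $j$ factors and single vertices in the others. The matrices $A_i[Q]$ are anticommuting involutions for those $j$ factors and vanish for the rest. Therefore $\|A[Q]\|=\sqrt j$.

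For $0<\eta<1$, let $n_\eta(U)$ be the number of eigenvalues of $A[U]$, with multiplicity, that are at least $(1-\eta)\sqrt K$. The first lemma is a counting version of Huang's interlacing argument.

\begin{lemma}\label{lem:interlace}
Every $U\subseteq V(G)$ satisfies
$$
 |U|\le N/2+n_\eta(U)+N\exp(-2\eta^2K/a^4).
$$
For $G=Q_k$ the last term may be omitted.
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, a uniformly random eigenvalue of $A^2$ is a sum of independent, uniformly random eigenvalues of $M_1^2,\ldots,M_k^2$. These lie in $[0,a^2]$, and their means add up to $K\ge k$. By Hoeffding's inequality, the proportion $\xi$ of eigenvalues of $A$ with absolute value less than $(1-\eta)\sqrt K$ is at most $\exp(-2\eta^2K/a^4)$. For $Q_k$ we have $A^2=kI$ and $\xi=0$.

As $G$ is bipartite, the spectrum of $A$ is symmetric about zero. So $A$ has $(1-\xi)N/2$ eigenvalues that are at least $(1-\eta)\sqrt K$. Cauchy interlacing gives $n_\eta(U)\ge(1-\xi)N/2-(N-|U|)$.
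\end{proof}

The second lemma bounds the norm of a sparse subset of a Hamming ball. The coefficient $1$ in front of $\sqrt{hd}$ is what produces the sharp constant in Theorem~\ref{thm:density}.

\begin{lemma}\label{lem:ball}
Let $x\in V(G)$, $S\subseteq[k]$ and $d>0$. Suppose that $\Delta(G[W])\le d$ and that each vertex of $W$ differs from $x$ in at most $h$ coordinates outside $S$. Then
$$
 \|A[W]\|\le\sqrt{hd}+a\sqrt{h+|S|}.
$$
\end{lemma}

\begin{proof}
For $y\in W$ put $H(y)=\{i\notin S:y_i\ne x_i\}$. Write $A[W]=A'+A''$, where $A''$ retains the entries $(y,y')$ with $H(y)=H(y')$. The matrix $A''$ is block diagonal, and the block belonging to a set $H$ is a principal submatrix of $A_{S\cup H}$. Thus $\|A''\|\le a\sqrt{h+|S|}$.

Every other edge of $G[W]$ changes $|H(\cdot)|$ by one. Orient it $y\to y'$ so that $|H(y')|=|H(y)|+1$. Write $y\preceq z$ if there is a directed path, possibly of length zero, from $y$ to $z$, and let $W_z=\{y\in W:y\preceq z\}$. Each vertex of $W_z$ arises from $z$ by resetting to $x_i$ some coordinates $i\in H(z)$ for which $x_iz_i\in E(B_i)$. So $W_z$ lies in a cube of dimension at most $h$, and all edges of $G[W_z]$ are oriented. It follows that
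\begin{equation}\label{eq:downset}
 \|A'[W_z]\|=\|A[W_z]\|\le\sqrt h.
\end{equation}

Define $\mu:W\to\mathbb R$, in decreasing order of $|H(y)|$, by the equations
$$
 \sum_{z\succeq y}\mu(z)=d^{-|H(y)|}\qquad(y\in W).
$$
Every $z\succ y$ satisfies $z\succeq y'$ for one of the at most $d$ out-neighbors $y'$ of $y$. If $\mu(z)\ge0$ for all $z\succ y$, we therefore have $\sum_{z\succ y}\mu(z)\le d\cdot d^{-|H(y)|-1}$, and so $\mu(y)\ge0$. By induction, $\mu$ is nonnegative.

Given $\psi\in\mathbb R^W$, define $\psi_z\in\mathbb R^{W_z}$ by $\psi_z(y)=d^{|H(y)|/2}\psi(y)$. Both ends of an arc $y\to y'$ belong to $W_z$ exactly when $z\succeq y'$. Consequently
$$
 \sum_z\mu(z)\|\psi_z\|^2=\|\psi\|^2,\qquad
 \sum_z\mu(z)\langle\psi_z,A'[W_z]\psi_z\rangle
 =d^{-1/2}\langle\psi,A'\psi\rangle.
$$
By \eqref{eq:downset}, $|\langle\psi,A'\psi\rangle|\le\sqrt{hd}\,\|\psi\|^2$. Hence $\|A'\|\le\sqrt{hd}$.
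\end{proof}

The third lemma says that signed walks which change a prescribed set of coordinates have small total weight.

\begin{lemma}\label{lem:prescribed}
Let $U\subseteq V(G)$, $T=A[U]/\sqrt K$, $z\in U$, and let $H\subseteq[k]$ have size $h\ge1$. Suppose that every vertex of $Y\subseteq U$ differs from $z$ in all coordinates of $H$. Then, for every $j\ge0$,
$$
 \bigl\|(T^je_z)|_Y\bigr\|\le\binom jh a^j\Bigl(\frac hK\Bigr)^{h/2}.
$$
\end{lemma}

\begin{proof}
Put $P=A_H[U]/\sqrt K$. By \eqref{eq:norm}, $\|P\|\le a\sqrt{h/K}$, while $T$ and $T-P$ have norm at most $a$. Expand $T^j$ into words in $P$ and $T-P$. A word with fewer than $h$ letters $P$ sends $e_z$ to a vector vanishing on $Y$. Group the remaining words by the positions of their first $h$ letters $P$. There are $\binom jh$ groups. The sum of each is a product of $h$ factors $P$ and $j-h$ factors equal to $T-P$ or $T$, and so has norm at most $a^j(h/K)^{h/2}$.
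\end{proof}

\section{Large eigenvalues of sparse induced subgraphs}\label{sec:count}

We use the Chernoff bound in the following form. If $Z$ is a sum of independent random variables with values in $[0,a]$ and $\mathbb EZ\le m$, then $\Pr(Z>(1+\delta)m)\le\exp(-\delta^2m/(3a))$ for $0<\delta\le1$.

\begin{proposition}\label{prop:count}
For every $a$ there are constants $C$ and $r_0$ with the following property. Let $G$ be an $a$-bounded product, let $r_0\le r\le\sqrt K$ and $1/\log r\le\eta\le1/20$, and put $\kappa=a\sqrt K/r$. If $\Delta(G[U])\le K/r$, then
$$
 n_\eta(U)\le N\,r^{-(1-8\eta)r}\,\eta^{-Cr}\,\kappa^{Cr/\eta^2}.
$$
\end{proposition}

\begin{proof}
Implied constants depend only on $a$. Put $d=K/r$ and
$$
 h=\lfloor(1-8\eta)r\rfloor,\qquad
 p_0=\frac{\eta^2}{4a^2},\qquad
 \Lambda=\Bigl(\frac{2e}{p_0}\Bigr)^{2h},\qquad
 \ell=\Bigl\lceil\frac{\log(4\Lambda)}{\eta}\Bigr\rceil,
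$$
and let
$$
 \beta=\ell\binom\ell h\kappa^\ell r^{-h/2}.
$$
Then $r/2\le h\le r$, $h/K\le1/r$, $d/\sqrt K=\kappa/a\ge1$, and $2h\le\ell=O(r/\eta^2)$.

Let $n=n_\eta(U)$, $T=A[U]/\sqrt K$ and $X=T^\ell$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $T$ with eigenvalue at least $1-\eta$. It has rank $n$, so $|\tr(\Pi M)|\le n\|M\|$ for every matrix $M$. Put $E=\beta\sqrt{nN}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:columns}
 |\tr(\Pi M)|\le E\quad\text{if every column of $M$ has norm at most $\beta$.}
\end{equation}
Let $w(x,y)$ be the number of coordinates in which $x$ and $y$ differ, and consider the polynomial
$$
 \phi(p)=\sum_{x,y\in U}\Pi(x,y)X(y,x)\,p^{w(x,y)}.
$$
We have $\phi(1)=\tr(\Pi X)\ge n(1-\eta)^\ell$. We shall show that $\phi$ is close to a polynomial of degree less than $2h$ and is small on $[0,p_0]$.

\smallskip
\emph{Step 1: distant pairs.}
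Let $g$ consist of the terms of $\phi$ of degree less than $2h$. If $w(x,y)\ge2h$, then Lemma~\ref{lem:prescribed}, applied to $2h$ coordinates in which $x$ and $y$ differ, gives $|X(y,x)|\le\binom{\ell}{2h}a^\ell(2/r)^h$. Counting walks gives $\sum_y|X(y,x)|\le(d/\sqrt K)^\ell$. Hence, for each $x$,
$$
 \sum_{y:\,w(x,y)\ge2h}X(y,x)^2
 \le2^h\binom{\ell}{2h}\kappa^\ell r^{-h}\le\beta^2,
$$
where we used $2^h\binom\ell{2h}\le\binom{2h}h\binom\ell{2h}\le\binom\ell h^2$. By \eqref{eq:columns},
\begin{equation}\label{eq:tail}
 |\phi(p)-g(p)|\le E\qquad(0\le p\le1).
\end{equation}

\emph{Step 2: small values of $p$.}
Fix $0\le p\le p_0$, and let $S\subseteq[k]$ contain each index independently with probability $p$. Partition $U$ into \emph{fibers}, two vertices being in the same fiber when they agree outside $S$. Obtain $X_S$ from $X$ by replacing all entries between different fibers by zero. The entry $(y,x)$ is retained with probability $p^{w(x,y)}$, so
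$$
 \phi(p)=\mathbb E\,\tr(\Pi X_S).
$$
For a fiber $F$, let $W_F$ consist of the vertices of $U$ that differ from the vertices of $F$ in fewer than $h$ coordinates outside $S$. Let $Y_S$ be the block diagonal matrix whose block on $F$ is $(T[W_F]^\ell)[F]$. The block of $X_S-Y_S$ on $F$ is then the weighted count of the walks of length $\ell$ in $G[U]$ that start and end in $F$ and leave $W_F$.

Consider such a walk from $x\in F$. Let $z$ be its first vertex outside $W_F$, reached after $j$ steps. There are exactly $h$ coordinates outside $S$ in which $z$ differs from $x$, and every vertex of $F$ differs from $z$ in all of them. For each $j$ there are at most $d^j$ initial segments, each of weight $\pm K^{-j/2}$. The continuations of one segment add up to $(T^{\ell-j}e_z)|_F$. Lemma~\ref{lem:prescribed} therefore yields
\begin{equation}\label{eq:exit}
 \|(X_S-Y_S)e_x\|
 \le\sum_{j=1}^\ell\Bigl(\frac d{\sqrt K}\Bigr)^j\binom\ell h a^\ell r^{-h/2}\le\beta.
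\end{equation}

If $|S|\le2p_0K$ and $r_0$ is large enough, Lemma~\ref{lem:ball} gives
$$
 \|T[W_F]\|\le\sqrt{1-8\eta}+\sqrt{a^2/r+\eta^2/2}\le1-3\eta
$$
for every $F$, so that $\|Y_S\|\le(1-3\eta)^\ell$. The event $|S|>2p_0K$ has probability at most $e^{-p_0K/3}$, and $\|Y_S\|\le a^\ell$ always holds. Since $p_0K\ge r^2/(4a^2\log^2r)$ and $\ell=O(r\log^2r)$, we have $a^\ell e^{-p_0K/3}\le(1-3\eta)^\ell$ for large $r_0$. Together with \eqref{eq:columns} and \eqref{eq:exit}, this proves
\begin{equation}\label{eq:small}
 |\phi(p)|\le2n(1-3\eta)^\ell+E\qquad(0\le p\le p_0).
\end{equation}

\emph{Step 3: extrapolation.}
Put $m=2h$. Lagrange interpolation at the points $ip_0/m$, $0\le i\le m$, gives
$$
 |g(1)|\le\sum_{i=0}^m\frac{(m/p_0)^m}{i!\,(m-i)!}\,\max_{[0,p_0]}|g|
 \le\Lambda\max_{[0,p_0]}|g|.
$$
By \eqref{eq:tail} and \eqref{eq:small},
$$
 n(1-\eta)^\ell\le\phi(1)\le2\Lambda n(1-3\eta)^\ell+3\Lambda E.
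$$
As $1-3\eta\le(1-\eta)e^{-\eta}$ and $e^{-\eta\ell}\le1/(4\Lambda)$, the first term on the right is at most $n(1-\eta)^\ell/2$. Substituting the value of $E$, we obtain
$$
 n\le36N\Lambda^2(1-\eta)^{-2\ell}\,\ell^2\binom\ell h^2\kappa^{2\ell}r^{-h}.
$$
Each of $\Lambda$, $(1-\eta)^{-\ell}\le e^{2\eta\ell}$, $\ell$, $\binom\ell h\le(e\ell/h)^h$ and $r$ is at most $\eta^{-O(r)}$. Since $r^{-h}\le r\cdot r^{-(1-8\eta)r}$ and $\ell=O(r/\eta^2)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}$(ii)$]
Let $U\subseteq V(Q_k)$ have $2^{k-1}+t$ vertices and induce maximum degree $D$. Take $a=1$, $r=k/D$ and $\eta=1/\log r$. Then $D-2<r\le\sqrt k$ and $\kappa=D/\sqrt k\le1+1/r$. For large $k$, Lemma~\ref{lem:interlace} and Proposition~\ref{prop:count} give
\[
 t\le n_\eta(U)\le2^kr^{-r}e^{8r}(\log r)^{Cr}e^{C\log^2r}
 =2^{k-D\log_2D+O(D\log\log D)}.\qedhere
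\]
\end{proof}

When $K$ is much larger than $r^2$, the factor involving $\kappa$ is too costly. We reduce it by the standard device of a random restriction.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $\eta=\min\{\varepsilon,1\}/20$ and let $r$ be large. Suppose first that $K\le r^2\log^3r$. Then $\kappa\le a\log^2r$, so $\eta^{-Cr}\kappa^{Cr/\eta^2}=r^{o(r)}$. Also $\exp(-2\eta^2K/a^4)\le r^{-2r}$, because $K\ge r^2$. Lemma~\ref{lem:interlace} and Proposition~\ref{prop:count} give
\begin{equation}\label{eq:critical}
 |U|/N\le1/2+r^{-(1-9\eta)r}\qquad\text{when }r^2\le K\le r^2\log^3r.
\end{equation}

Now suppose that $K>r^2\log^3r$. Put $K_0=r^2\log^2r$, and let $I\subseteq[k]$ contain each index independently with probability $K_0/K$. Let $G_I$ be the product of the factors indexed by $I$. Its average degree $K_I$ has mean $K_0$ and variance at most $aK_0$. Thus $|K_I-K_0|\le\eta K_0$ with probability at least $3/4$.

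Call a vertex of $U$ \emph{bad} if it has more than $(1+\eta)K_0/r$ neighbors in $U$ along the directions in $I$. By the Chernoff bound, a given vertex is bad with probability at most $\exp(-\eta^2r\log^2r/(3a))\le r^{-2r}$. By Markov's inequality, we can fix $I$ so that $|K_I-K_0|\le\eta K_0$ and at most $2r^{-2r}N$ vertices are bad.

Fixing the coordinates outside $I$ partitions $V(G)$ into induced copies of $G_I$. Put $s=(1-2\eta)r$. In each copy, the vertices of $U$ that are not bad induce maximum degree at most $(1+\eta)K_0/r\le K_I/s$. Moreover $s^2\le K_I\le s^2\log^3s$. Applying \eqref{eq:critical} to every copy, with $s$ in place of $r$, we get
\[
 |U|/N\le1/2+s^{-(1-9\eta)s}+2r^{-2r}\le1/2+r^{-(1-12\eta)r}.\qedhere
\]
\end{proof}

\section{Cartesian products with matching cuts}\label{sec:cuts}

We turn to constructions. A \emph{bipartition character} of a graph is a map from its vertices to $\{-1,1\}$ taking opposite values at the ends of each edge. A map $\chi:V(G)\to\{-1,1\}$ has \emph{monochromatic degree at most $d$} if both of its color classes induce maximum degree at most $d$. Its positive class has $(|V(G)|+\sum_x\chi(x))/2$ vertices.

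The next lemma extends \cite[Lemma~5.4]{HWX}. The blocks may now be unbalanced, and a vertex may have several neighbors in the chosen set.

\begin{lemma}\label{lem:blocks}
For $1\le j\le q$, let $X_j$ be a graph with a bipartition character $\rho_j$ of nonnegative sum, and let $Z_j\subseteq\rho_j^{-1}(-1)$. Suppose that every vertex of $Z_j$ has degree at most $d$ in $X_j$, and that every vertex of $X_j$ has at most $d/q$ neighbors in $Z_j$. Then $X_1\square\cdots\square X_q$ has a coloring $\chi$ of monochromatic degree at most $d$ with
$$
 \sum_x\chi(x)\ge2\prod_{j=1}^q|Z_j|.
$$
\end{lemma}

\begin{proof}
Let $F(x)=1$ if $x_j\notin Z_j$ for every $j$, and let $F(x)=0$ otherwise. Define $\chi(x)=(2F(x)-1)\prod_j\rho_j(x_j)$. If $\sigma_j\ge0$ is the sum of $\rho_j$, then
$$
 \sum_x\chi(x)=2\prod_j(\sigma_j+|Z_j|)-\prod_j\sigma_j\ge2\prod_j|Z_j|.
$$
The monochromatic edges are those along which $F$ changes. A vertex with $F(x)=1$ meets at most $d/q$ of them in each of the $q$ directions. A vertex with $F(x)=0$ meets none unless $x_j\in Z_j$ for exactly one $j$. In that case they all have direction $j$, so there are at most $d$.
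\end{proof}

We place a code in every block of the cube, where \cite{HWX} uses one in a single block, and then apply the lift of \cite{HWX}. The resulting theorem contains Theorems~1.4(i), 3.3 and~5.1 of that paper.

\begin{theorem}\label{thm:cuts}
Let $k\ge1$, and let $B_1,\ldots,B_k$ be bipartite graphs with perfect matchings. Suppose that each $B_i$ has a bipartition character $\rho_i$ and a map $\pi_i:V(B_i)\to\{0,1\}$ such that the edges along which $\pi_i$ changes form a matching and
$$
 \gamma_i=\sum_{\pi_i(x)=0}\rho_i(x)>0.
$$
Let $H_1,\ldots,H_m$, where $m\ge0$, be graphs with bipartition characters $\zeta_j$ of sum $\delta_j>0$. Put $\Gamma=\prod_i\gamma_i\prod_j\delta_j$. Then
$$
 f_t(B_1\square\cdots\square B_k\square H_1\square\cdots\square H_m)=\lceil\sqrt k\rceil
 \qquad\text{for }1\le t\le\Gamma t_k.
$$
\end{theorem}

\begin{proof}
Call the product $G$. The perfect matchings partition $V(G)$ into induced copies of $Q_k$. As $G$ is bipartite, $\alpha(G)=|V(G)|/2$. Any larger set contains more than half of some copy, so $f_t(G)\ge D$ by Huang's theorem.

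Write $Q_k$ as a product of $\lfloor k/D\rfloor$ copies of $Q_D$ and, if $D\nmid k$, one smaller cube. There are $q\le D$ blocks. Choose distinct vectors $u_1,\ldots,u_D\in\mathbb F_2^{\lceil\log_2D\rceil}$. In each copy of $Q_D$ take the shortened extended Hamming code
$$
 Z=\Bigl\{c\in\mathbb F_2^D:\sum_ic_i=0,\ \sum_ic_iu_i=0\Bigr\}.
$$
It has at least $2^{D-\lceil\log_2D\rceil-1}$ words, all of even weight. No two are at distance two, so every vertex has at most $1\le D/q$ neighbors in $Z$. In the smaller cube take a single vertex. Lemma~\ref{lem:blocks} gives a coloring $\chi$ of $Q_k$ with monochromatic degree at most $D$ and sum at least $2t_k$.

Put $\nu_i=(-1)^{\pi_i}\rho_i$. Since $B_i$ has a perfect matching, $\rho_i$ has sum zero, and so $\nu_i$ has sum $\gamma_i$ on each of $\pi_i^{-1}(0)$ and $\pi_i^{-1}(1)$. The coloring
$$
 \Psi(x,y)=\chi(\pi_1(x_1),\ldots,\pi_k(x_k))\prod_{i=1}^k\nu_i(x_i)\prod_{j=1}^m\zeta_j(y_j)
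$$
of $G$ therefore has sum at least $2\Gamma t_k$. An edge along which no $\pi_i$ changes reverses the sign of $\Psi$. An edge along which $\pi_i$ changes preserves $\nu_i$, so it is monochromatic only if its image in $Q_k$ is monochromatic under $\chi$. Each vertex meets at most one edge of the latter kind for each $i$. Thus $\Psi$ has monochromatic degree at most $D$, and its positive class has at least $\alpha(G)+\Gamma t_k$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}$(i)$]
Let $B_i$ be any connected bipartite graph with a matched bridge, and let $\pi_i$ distinguish the two sides of that bridge. On either side, the perfect matching pairs all vertices but one. Hence $\gamma_i=1$ for a suitable sign of $\rho_i$. A tree with a perfect matching has a matched bridge, so Theorem~\ref{thm:cuts} applies with $\Gamma=1$.
\end{proof}

\section{The $t$-sensitivity of bounded products}\label{sec:asymptotic}

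For general factors we replace the binary code by a Hamming-type code over a larger field.

\begin{lemma}\label{lem:code}
For every $a$ there is $C$ such that the following holds. If $X$ is an $a$-bounded product of $n$ factors and $b\ge1$ is an integer, then $V(X)$ can be partitioned into at most $C\lceil n/b\rceil$ parts so that every vertex has at most $b$ neighbors in each part.
\end{lemma}

\begin{proof}
Fix a finite field $\mathbb F$ with more than $a^2$ elements. Greedy coloring gives, for the $i$-th factor, a map $c_i$ into $\mathbb F$ that separates any two vertices at distance one or two. Let $m\ge0$ be least with $|\mathbb F|^m\ge\lceil n/b\rceil$, and choose $u_1,\ldots,u_n\in\mathbb F^m$ with no vector occurring more than $b$ times. Partition $V(X)$ according to the value of
$$
 c(x)=\sum_{i=1}^nc_i(x_i)\,(1,u_i)\in\mathbb F^{m+1}.
$$
There are at most $|\mathbb F|^2\lceil n/b\rceil$ parts. If $y$ is a neighbor of $x$ in direction $i$, then $c(y)-c(x)=\lambda(1,u_i)$ with $\lambda=c_i(y_i)-c_i(x_i)\ne0$. Given $x$, the value $c(y)$ thus determines $\lambda$ and $u_i$. This leaves at most $b$ choices for $i$, and at most one choice of $y_i$ for each.
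\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $0<\varepsilon\le1/10$. All inequalities below hold once $L$ and $k/L$ are large in terms of $a$ and $\varepsilon$. Put $R=\min\{\sqrt K,L/\log L\}$. We must show that $f_t(G)=(1+O(\varepsilon))K/R$.

For the lower bound, let $|U|=\alpha(G)+t\ge(1/2+e^{-L})N$. Since $e^{-L}>\exp(-2\varepsilon^2K/a^4)$, Lemma~\ref{lem:interlace} gives $n_\varepsilon(U)>0$. Hence
$$
 \Delta(G[U])\ge(1-\varepsilon)\sqrt K.
$$
Put $r=(1+2\varepsilon)L/\log L$, so that $(1-\varepsilon)r\log r>L$. If $r\le\sqrt K$, Theorem~\ref{thm:density} gives $\Delta(G[U])>K/r$. If $r>\sqrt K$, the last display gives $\Delta(G[U])\ge(1-\varepsilon)K/r$. In all cases, $\Delta(G[U])\ge(1-3\varepsilon)K/R$.

For the upper bound, put $d=(1+5\varepsilon)K/R$; then $a\le\varepsilon d$. Group the factors greedily into products $X_1,\ldots,X_q$ of average degree at most $(1-\varepsilon)d$, all but the last having average degree at least $(1-2\varepsilon)d$. Then
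$$
 q\le\frac K{(1-2\varepsilon)d}+1\le\frac R{1+\varepsilon}\le d.
$$
Consider a block $X_j$ with $n\le d$ factors, and choose a bipartition character $\rho_j$ of nonnegative sum. All degrees of $X_j$ lie between $n$ and $an$, so $\rho_j=-1$ on a proportion at least $1/(a+1)$ of its vertices. The degree of a random vertex of $X_j$ is a sum of independent variables in $[0,a]$, with mean at most $(1-\varepsilon)d$ and variance at most $ad$. By Chebyshev's inequality it exceeds $d$ with probability at most $a/(\varepsilon^2d)\le1/(2a+2)$. So a proportion at least $1/(2a+2)$ of the vertices have $\rho_j=-1$ and degree at most $d$.

Apply Lemma~\ref{lem:code} with $b=\lfloor d/q\rfloor$, for which $\lceil n/b\rceil\le2q$. One of the parts contains a set $Z_j$ of at least $|V(X_j)|/(C'q)$ of these vertices, where $C'\ge1$ depends only on $a$. Lemma~\ref{lem:blocks} now yields a set $U$ with
$$
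 \Delta(G[U])\le d,\qquad |U|\ge N/2+N(C'q)^{-q}.
$$
Since $q\le L/((1+\varepsilon)\log L)$, we have $q\log(C'q)\le L-\log2$, and so $|U|\ge N/2+2t$. Finally, Lemma~\ref{lem:interlace}, applied to a maximum independent set with $\eta=1/2$, gives
$$
 \alpha(G)\le N/2+Ne^{-K/(2a^4)}\le N/2+t.
$$
Thus $|U|\ge\alpha(G)+t$. In particular $f_t(G)$ is defined, and $f_t(G)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
As $L\le k\log2$, we have $k\to\infty$. If $L\le k^{2/3}$, apply Theorem~\ref{thm:general} with $a=1$. If $L>k^{2/3}$ and $k$ is large, then $k\log L/L<\sqrt k$, and $t\le t_k$ by \eqref{eq:tk}. Theorem~\ref{thm:range}$(i)$ gives $f_t(Q_k)=\lceil\sqrt k\rceil$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

A function $F:\{0,1\}^k\to\{-1,1\}$ has sensitivity at most $s$ exactly when its product with the parity function has monochromatic degree at most $s$. Hence, for integers $s$ with $\sqrt k\le s=o(k)$, the largest correlation with parity of a function of sensitivity at most $s$ is
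$$
 (k/s)^{-(1+o(1))k/s}.
$$
The upper bound is Theorem~\ref{thm:density}. The lower bound follows from Lemmas~\ref{lem:blocks} and~\ref{lem:code} with $q=\lceil k/s\rceil$ blocks of at most $s$ coordinates and $b=\lfloor s/q\rfloor$. This sharpens the bound $e^{-\Omega(k/s)}$ that \cite{GSTW} gives for the top Fourier coefficient.

The two parts of Theorem~\ref{thm:range} differ in the third term of the exponent. When $k=D^2$ and $D$ is a power of two, $t_k=2^k/(2D)^D$.

\begin{problem}
Is the largest $t$ with $f_t(Q_k)=\lceil\sqrt k\rceil$ equal to $2^{k-D\log_2D+O(D)}$?
\end{problem}

For other products, our results leave a gap where $L$ is proportional to $k$. Let $G$ be the $k$-th Cartesian power of the path on $2n$ vertices, with $n\ge2$ fixed. This path has a matching cut with $\gamma=\lceil n/3\rceil$ \cite[Proposition~5.2]{HWX}, so Theorem~\ref{thm:cuts} gives $f_t(G)=\lceil\sqrt k\rceil$ up to $t=(2\lceil n/3\rceil)^{k-o(k)}$. By Theorem~\ref{thm:general}, on the other hand, $f_t(G)=(1+o(1))\sqrt{(2-1/n)k}$ when $\sqrt k\log k\le L=o(k)$.

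\begin{problem}
For this graph $G$, determine the asymptotic value of $f_t(G)/\sqrt k$ when $t=\lceil c^k\rceil$ and $2\lceil n/3\rceil<c<2n$.
\end{problem}

Two further questions of \cite{HWX} are not settled here: the value of $f_2(Q_9)$, and the characterization of the factors whose $k$-th power has sensitivity exactly $\lceil\sqrt k\rceil$ for every $k$.

\end{document}
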